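# Bursting at a cusp-pitchfork of limit cycles: the torus survives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rate equations of a two-mode semiconductor laser with single-mode injection contain a cusp-pitchfork bifurcation of limit cycles, and we locate it explicitly for long carrier lifetimes. We then show, for the full equations rather than a truncated normal form, that every generic bifurcation of this type produces bursting on an attracting invariant torus. The torus survives all the way to the saddle-node heteroclinic bifurcation. There the interval between bursts equals, up to a bounded error, the passage time through the saddle-node ghost multiplied by an explicit factor between one and two.

---

Many oscillators, from nerve cells to lasers, alternate between long silences and short episodes of strong activity. Such bursting is classified by the bifurcations that begin and end an episode [1]. It can often be traced to a single degenerate point whose unfolding contains all of these bifurcations [2].

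When the silent state lies in an invariant manifold, a burst is an excursion away from that manifold. Blackbeard, Osborne, O'Brien and Amann [3] observed such bursts in an injected two-mode laser and attributed them to a cusp-pitchfork bifurcation of limit cycles. They inferred this bifurcation from numerically continued curves and explained the bursts with a planar normal form, in which equilibria stand in for the cycles. They also estimated that the silent phase scales as the inverse square root of the distance to a saddle-node bifurcation. Planar codimension-three unfoldings with reflection symmetry are studied in Refs. [4,5], and Harlim and Langford [5] found the saddle-node heteroclinic (SHET) bifurcation and its bursts in the truncated normal form. Planar loops between a saddle-node and a saddle are treated in Refs. [6,7]. For cycles, as Ref. [3] warns, the planar picture could fail: the torus might break up first, and heteroclinic tangles might replace the SHET bifurcation [8]. Averaging theorems for tori [9] do not decide this. They concern a fixed planar limit cycle, whereas here its period tends to infinity.

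In this letter we prove two results. Theorem 1 shows that the laser equations do have a cusp-pitchfork bifurcation of limit cycles. Theorem 2 describes the bursting near any generic bifurcation of this type. It gives an explicit region of attracting tori, excludes break-up and tangles at the SHET bifurcation, and sharpens the square-root estimate to an asymptotic formula. We borrow the entry-exit function and its use for relaxation oscillations from Refs. [10,11], and the annulus principle from the work of Afraimovich and Shilnikov on disappearing saddle-node cycles [12]. The new ingredient is an estimate of the phase dependence that is uniform in the length of the silent phase.

The laser model is [3,13]

$$
\begin{aligned}
\frac{d|E_1|}{dt}&=\tfrac12\big((2N+1)g_1-1\big)|E_1|,\\
\frac{dE_2}{dt}&=\Big[\tfrac12\big((2N+1)g_2-1\big)(1+i\alpha)-i\Delta\omega\Big]E_2+K,\\
T\frac{dN}{dt}&=P-N-(1+2N)\big(g_1|E_1|^2+g_2|E_2|^2\big),
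\end{aligned}\tag{1}
$$

with $g_1^{-1}=1+\epsilon(|E_1|^2+\beta|E_2|^2)$ and $g_2^{-1}=1+\epsilon(\beta|E_1|^2+|E_2|^2)$. Light of strength $K$ and detuning $\Delta\omega$ is injected into the mode $E_2$. The variable $N$ is the carrier density, $P$ is the pump, $T$ is the ratio of carrier to photon lifetime, $\alpha$ is the phase-amplitude coupling, and $\epsilon$, $\epsilon\beta$ are the self and cross saturation. The single-mode manifold $\mathcal M=\{E_1=0\}$ is invariant.

We define the bifurcation for any smooth three-parameter family of flows with an invariant hypersurface $\mathcal M=\{x=0\}$. The coordinate $x\ge0$ is an intensity, that is, the square of the amplitude that undergoes the pitchfork. Consider a cycle in $\mathcal M$ whose Poincaré map has one multiplier $1$ within $\mathcal M$, one multiplier $1$ transverse to $\mathcal M$, and all others inside the unit circle. On the attracting centre manifold this map is

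$$
F(x,z)=\big(x\,e^{a(x,z)},\; z+b(x,z)\big),\tag{2}
$$

where $a$ and $b$ also depend on the parameters. We call the cycle a *generic cusp-pitchfork cycle* if, at $x=z=0$ and the critical parameter value,

- (C1) $a=b=b_z=b_{zz}=0$;
- (C2) $b_{zzz}<0$ and $a_zb_x<0$;
- (C3) the map $(z,\text{parameters})\mapsto(a,b,b_z,b_{zz})|_{x=0}$ is a local diffeomorphism.

The signs in (C2) are those of the normal form used in Ref. [3],

$$
\dot r=r(\xi_1+z),\qquad \dot z=-\xi_2-\xi_3z-r^2-z^3,\qquad x=r^2 .\tag{3}
$$

The centre manifold has any prescribed finite smoothness, and "smooth" below means sufficiently differentiable.

The frequency and relative damping of the relaxation oscillation of (1) are, for large $T$ and small $\epsilon$,

$$
\Omega=\sqrt{2P/T},\qquad \gamma=\Omega\,\frac{1+2P}{4P}.
$$

**Theorem 1.** *Fix $P>0$, $\alpha\ge0$, $\beta$ and a sign $\varsigma=\pm1$. Suppose that either $\beta<1$, $\alpha>\sqrt3$ and $\varsigma=-1$, or $\beta>1$ and $\alpha<\sqrt3$. For all sufficiently large $T$, system (1) has a generic cusp-pitchfork cycle, unfolded by $(K,\Delta\omega,\epsilon)$, at*

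$$
\begin{aligned}
K&=8\cdot3^{-1/4}\sqrt P\,\Omega\,\gamma^{3/2}\,\big(1+O(\gamma^{1/2})\big),\\
\Delta\omega&=\varsigma\,\Omega\,\big(1-\sqrt3\,\gamma+O(\gamma^{3/2})\big),\\
\epsilon&=\frac{8(\sqrt3+\varsigma\alpha)}{P(\beta-1)}\,\Omega\,\gamma^2\,\big(1+O(\gamma^{1/2})\big)>0 .
\end{aligned}
$$

*Proof.* We use the customary large-$T$ scaling of injected lasers (see, e.g., Ref. [14]). Put $\eta=\sqrt\gamma$ and

$$
K=\sqrt P\,\Omega\eta^3k,\qquad \Delta\omega=\varsigma\Omega(1-\eta^2\sigma),\qquad \epsilon=\frac{\Omega\eta^4d}{P(1-\beta)} .
$$

Write $|E_1|^2=Ppe^{w}$, $E_2=\sqrt{P(1-p)}\,e^{w/2+i\psi}$ and $2N=\Omega v$. Let $G_j=((2N+1)g_j-1)/\Omega$ and $G=pG_1+(1-p)G_2$. In the time $\Omega t$, system (1) is exactly

$$
\begin{aligned}
w'&=G+2\eta^3k\sqrt{1-p}\;e^{-w/2}\cos\psi,\\
v'&=1-\Omega v/(2P)-(1+\Omega G)e^w,\\
p'&=p\big[(1-p)(G_1-G_2)-2\eta^3k\sqrt{1-p}\;e^{-w/2}\cos\psi\big],\\
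\psi'&=\tfrac12\alpha G_2-\varsigma(1-\eta^2\sigma)-\eta^3k\,e^{-w/2}\sin\psi/\sqrt{1-p}.
\end{aligned}
$$

Take $w,v=O(\eta)$ and $p$ near zero. Then $G_j=v+O(\eta^4)$ and

$$
G_1-G_2=(1+\Omega v)g_1g_2\,\eta^4d\,e^w(1-2p)=\eta^4d(1-2p)+O(\eta^5).
$$

The angle $\theta=-\varsigma(\psi-\alpha w/2)$ obeys $\theta'=1-\eta^2\sigma+O(\eta^3)$, and

$$
w'=v+2\eta^3k\sqrt{1-p}\cos\theta+O(\eta^4),\qquad v'=1-e^w-2\eta^2v+O(\eta^4).
$$

The oscillator $w'=v$, $v'=1-e^w$ has an analytic normal coordinate $\zeta=w-iv+O(w^2+v^2)$ in which

$$
\zeta'=i\big(1-|\zeta|^2/24+O(|\zeta|^4)\big)\zeta .
$$

The coefficient is the usual frequency shift $\frac38\cdot\frac16-\frac5{12}\cdot\frac14$ for the force $w+w^2/2+w^3/6$. Set $\zeta=\eta Be^{i\theta}$ and use $\theta$ as time. Then

$$
\frac{dB}{d\theta}=\eta^2\Big[i\Big(\sigma-\frac{|B|^2}{24}\Big)B+2e^{-i\theta}\Big(k\sqrt{1-p}\cos\theta-i\,\mathrm{Im}(Be^{i\theta})\Big)\Big]+O(\eta^3).
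$$

In the equation for $p$ we expand

$$
e^{-w/2}\cos\psi=\cos\theta+\tfrac12w(\varsigma\alpha\sin\theta-\cos\theta)+O(\eta^2).
$$

The term of order $\eta^3$ integrates to zero over a period, during which $B$ changes by $O(\eta^2)$ and $p$ by $O(\eta^3)$. Hence the Poincaré map adds $2\pi\eta^2(f_1,f_2)$ to the polar coordinates $(R,\chi)$ of $B=Re^{i\chi}$ and multiplies $p$ by $\exp(2\pi\eta^4f_3)$. The functions $f_j$ are smooth in all variables, including $\eta$, and at $\eta=0$

$$
\begin{aligned}
f_1&=-R+k\sqrt{1-p}\cos\chi,\\
f_2&=\sigma-R^2/24-k\sqrt{1-p}\,\sin\chi/R,\\
f_3&=d(1-p)(1-2p)+\tfrac12k\sqrt{1-p}\,R(\cos\chi+\varsigma\alpha\sin\chi).
\end{aligned}
$$

Solve $f_1=0$ for $R=R_0(\chi,p)$. Let $h$ be the resulting value of $f_2$, and let $\ell$ be that of $f_3$ at $p=0$. At $\eta=0$,

$$
h=\sigma-\frac{k^2}{24}(1-p)\cos^2\chi-\tan\chi,\qquad
\ell=d+\frac{k^2}2\cos\chi\,(\cos\chi+\varsigma\alpha\sin\chi).
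$$

For $p=0$ and $k,R>0$, the equations $h_\chi=h_{\chi\chi}=0$ force $\cot2\chi=\tan\chi$ with $\chi>0$. So the system $\ell=h=h_\chi=h_{\chi\chi}=0$ has the single solution

$$
\chi=\frac\pi6,\qquad k^2=\frac{64}{\sqrt3},\qquad\sigma=\sqrt3,\qquad d=-8(\sqrt3+\varsigma\alpha).
$$

At this solution

$$
h_{\chi\chi\chi}=-\frac{32}3,\qquad h_p=\frac2{\sqrt3},\qquad \ell_\chi=\frac{16}{\sqrt3}(\varsigma\alpha-\sqrt3)<0.\tag{4}
$$

The Jacobian of the four equations with respect to $(\chi,k,\sigma,d)$ is nonsingular. Indeed, $d$ enters only $\ell$, $\sigma$ enters only $h$, and the remaining determinant is $-h_{\chi\chi\chi}h_{\chi k}\neq0$. The solution therefore continues to small $\eta>0$, changing by $O(\eta)$.

There $\partial(f_1,f_2)/\partial(R,\chi)$ is singular, and both of its diagonal entries are $-1+O(\eta)$. The multipliers are thus $1$, $1$ and $1-4\pi\eta^2+O(\eta^3)$.

It remains to pass from $h,\ell$ to $a,b$. Take $x=p$, take $\chi$ minus its critical value as $z$, and write the centre manifold as $R=R_c(\chi,p)$. Its invariance means that on it

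$$
2\pi\eta^2f_1=R_c(\chi+b,pe^a)-R_c(\chi,p).
$$

Hence $R_c-R_0$ is a combination of $b$ and $pa$ with smooth coefficients. Substituting in $f_2$ gives $2\pi\eta^2h=c_1b+c_2\,pa$ with $c_1,c_2$ smooth. At the critical point $(\partial_\chi R_c,1)$ spans the kernel of the singular matrix, so

$$
c_1=1-\frac{\partial_Rf_2\;\partial_\chi R_c}{\partial_Rf_1}=1+\frac{\partial_\chi f_2}{\partial_Rf_1}=2+O(\eta)>0 .
$$

Likewise $a-2\pi\eta^4\ell$ is a smooth multiple of $b$ on $p=0$. Now (C1) follows from the four equations, (C2) from (4), and (C3) from the nonsingular Jacobian. ∎

We turn to the dynamics near an arbitrary generic cusp-pitchfork cycle. By scaling $x$ and $z$, and reversing $z$ if necessary, we arrange that $a_z=1$ and $b_x=-1$ at the critical point. The preparation theorem [15] and a parameter-dependent shift of $z$ give

$$
a(0,z)=\big(1+O(|z|+|\xi|)\big)(\xi_1+z),\qquad b(0,z)=\Gamma(z,\xi)\,(-\xi_2-\xi_3z-z^3),
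$$

with $\Gamma$ smooth and $\Gamma_0=\Gamma(0,0)>0$. By (C3), $\xi=(\xi_1,\xi_2,\xi_3)$ can serve as the parameters. For small $s>0$ put

$$
\xi_1=-sA,\qquad \xi_2=-s^3(2+\mu),\qquad \xi_3=-3s^2,\qquad z=sZ,\qquad x=s^2X .
$$

The cubic becomes $s^3H(Z)$, where

$$
H(Z)=\mu+(Z+1)^2(2-Z).
$$

Zeros of $H$ correspond to cycles in $\mathcal M$, which are transversally stable for $Z<A$ and unstable for $Z>A$. The plane $\mu=0$ is exactly a surface of saddle-node bifurcations of cycles. We denote the largest zero of $H$ by $Z_+$ and call it the upper cycle.

The region that carries the tori is

$$
\mathcal U=\{|A|<1,\ \mu>\mu_*(A)\},\qquad
\mu_*(A)=\begin{cases}0,&A\le\frac12,\\ -2(1+A)(2A-1)^2,&A\ge\frac12 .\end{cases}
$$

In $\mathcal U$ we have $H>0$ on $[2A-Z_+,Z_+)$. This is clear for $\mu>0$. For $\mu_*<\mu\le0$ we have $H(-2A)=\mu-\mu_*>0$ and $-2A<-1$, so $-2A$ lies below the lowest zero. The three zeros sum to $0$, so $2A-Z_+$ lies above the middle one.

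For $0<\rho<Z_+-A$ we may therefore define

$$
I(\rho)=\int_{A-\rho}^{A+\rho}\frac{Z-A}{H(Z)}\,dZ,\qquad\text{with}\qquad
I'(\rho)=\frac{2\rho^2\big(\rho^2-3(1-A^2)\big)}{H(A+\rho)H(A-\rho)} .
$$

The function $I$ first decreases from $0$ and then increases to $+\infty$. It has exactly one zero $\rho_*$. Since $I'(\rho_*)>0$,

$$
H(A+\rho_*)<H(A-\rho_*).\tag{5}
$$

By a *bursting torus* we mean an attracting, normally hyperbolic, invariant $C^1$ two-torus in $x>0$ on which a circle diffeomorphism takes each burst to the next. We measure the interval between bursts by the number $n$ of iterates of $F$, that is, of fast oscillations, between consecutive upward crossings of $x=s^4$.

For $\mu>0$, the classical passage time through the ghost of the saddle-node [16] is

$$
n_0=\frac{\pi}{\sqrt{b\,b_{zz}/2}}\,\bigg|_{(x,z)=(0,-s)}\approx\frac{\pi}{\Gamma_0s^2\sqrt{3\mu}} .
$$

At $\mu=0$ the transverse exponents per iterate of the saddle-node cycle and the upper cycle are $-\Lambda_s=a(0,-s)$ and $\Lambda_u=a(0,2s)$.

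**Theorem 2.** *Consider any family of flows with a generic cusp-pitchfork cycle.*

*(a) Let $(A,\mu)$ range over a compact subset of $\mathcal U$. For all sufficiently small $s$ there is a bursting torus. Along every orbit on it, $x$ alternates between peaks $s^2(\rho_*^2/2+o(1))$ and troughs below $e^{-c/s}$, where $c>0$, and*

$$
n=\frac{1+o(1)}{\Gamma_0s^2}\int_{A-\rho_*}^{A+\rho_*}\frac{dZ}{H(Z)}\qquad(s\to0).
$$

*(b) Let $A$ range over a compact subset of $(-1,\frac12)$. There are $s_0,\mu_1>0$ such that a bursting torus exists for all $0<s<s_0$ and all $0<\mu\le\mu_1$. For every burst on it, uniformly in $\mu$,*

$$
n=\Big(1+\frac{\Lambda_s}{\Lambda_u}\Big)n_0+O(s^{-2}),\qquad 1+\frac{\Lambda_s}{\Lambda_u}=\frac{3}{2-A}+O(s),\tag{6}
$$

*and the trough satisfies $\log x_{\min}=-\Lambda_sn_0+O(s^{-1})$.*

*(c) For $A$ and $s$ as in (b) and $-\mu_1\le\mu\le0$, every orbit in $x>0$ on the unstable manifold of the upper cycle bursts once and converges to the cycle at the lowest zero of $H$. In particular, a saddle-node heteroclinic cycle exists at $\mu=0$.*

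*Proof.* Below, $c$ and $C$ are positive constants independent of $s$, $A$ and $\mu$ in the stated ranges.

*Step 1: averaging that keeps the cycles fixed.* Call a vector field on the $(X,Z)$ plane *adapted* if it has the form

$$
(Xf,\ sHg+X\kappa),
$$

with smooth coefficients that may depend on time and on $(s,A,\mu)$. We take $g$ independent of $X$, moving any remainder into $\kappa$. The rescaled map is $F=\mathrm{id}+sV$, where $V$ is adapted and

$$
f=Z-A+O(s),\qquad g=\Gamma_0+O(s),\qquad \kappa=-1+O(s).\tag{7}
$$

Such estimates also hold for derivatives.

Let $\Phi=\mathrm{id}+s^jQ$ with $Q$ adapted and $j\ge1$. Then $X\circ\Phi-X$ is $s^j$ times a smooth multiple of $X$, and $sH\circ\Phi-sH$ is $s^j$ times a smooth combination of $X$ and $sH$. Also $D\Phi$ preserves the direction of the axis $X=0$. It follows that composing an adapted field with $\Phi^{\pm1}$, or multiplying it by $(D\Phi)^{\pm1}$, changes it by $s^j$ times an adapted field.

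Choose a smooth function $\phi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. The isotopy $F_t=\mathrm{id}+s\phi(t)V$ is generated by $s\phi'(t)V\circ F_t^{-1}$. Extended with period one, this is $s$ times an adapted field, and its period map is $F$.

Suppose that the field has been brought to the form $s(Y+s^{j-1}W)$, with $Y$ autonomous, $W$ of zero mean, and both adapted. The substitution $\mathrm{id}+s^j\int_0^tW\,dt$ turns it into $s(Y+s^j\widetilde W)$ with $\widetilde W$ adapted. This substitution is the identity at integer times, so the period map is still $F$.

We repeat this $m$ times, with $m$ to be fixed later. With $u=\log X$ and $\tau=st$ we obtain

$$
\frac{du}{d\tau}=f(t,X,Z),\qquad\frac{dZ}{d\tau}=sH(Z)\,g(t,Z)+X\kappa(t,X,Z).\tag{8}
$$

Here (7) holds, and $f,g,\kappa$ differ from their means over $t$ by $O(s^m)$. No term has been discarded. From now on a prime means $d/d\tau$.

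*Step 2: one revolution.* We start at any phase $t$ from $X=s^2$, $Z=A+\rho$, with $\rho$ in an interval $J$.

In case (a), define the entry-exit map $\mathcal E$ by

$$
\int_{A-\rho}^{A+\mathcal E(\rho)}\frac{Z-A}{H}\,dZ=0,\qquad\text{so that}\qquad
\mathcal E'(\rho)=\frac{\rho\,H(A+\mathcal E)}{\mathcal E\,H(A-\rho)} .
$$

By (5), $\rho_*$ is an attracting fixed point. Let $J$ be a small interval centred at $\rho_*$ on which $\mathcal E$ is a uniform contraction.

In cases (b) and (c), let $J=[Z_+-A-\delta,\,Z_+-A]$. Since $A<\frac12$, we can fix $\delta>0$ so that $A-\rho\le-1-c$ on $J$ when $|\mu|$ is small.

*The burst.* The quantity $X+(Z-A)^2/2$ has derivative $O(s)$. While $X\le\rho^2/8$, we have $|Z-A|\ge\rho/2$, so $u$ moves at a rate bounded away from zero. While $X\ge\rho^2/8$, we have $Z'\le-c$. Thus $X$ rises to $\rho^2/2+o(1)$ and returns to $s^2$ after a time $O(\log(1/s))$, at $Z=A-\rho+o(1)$.

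*The passage.* Put $y=X/(sH)$, which is $O(s)$ when the burst ends. As long as $y\le1$,

$$
Z'=sH(g+\kappa y),\qquad(\log y)'=f-sH_Z(g+\kappa y)=Z-A+O(s).\tag{9}
$$

In case (a), $H\ge c$ on the relevant interval, so $y=O(s)$ while $X\le s^2$. Hence $Z$ increases and

$$
s(u-\log s^2)=\int\frac{Z-A}{\Gamma_0H}\,dZ+O(s),
$$

where the integral starts at the end of the burst. The orbit returns to $X=s^2$ with $\bar\rho=\mathcal E(\rho)+o(1)\in J$, and this ends the passage. Its duration is $(\int dZ/H+o(1))/(s\Gamma_0)$. By (9), $y$ decays at a fixed rate at the start, grows at a fixed rate at the end, and is below $e^{-c/s}$ in between.

In case (b), $y$ decays at a fixed rate until $Z=(A-1)/2$. This takes a time at least $c/(s\sqrt\mu)$, because $Z$ must cross $-1$. Reaching $Z=3/2$, where we end the passage, takes a further time $O(1/s)$. If $\mu_1$ is small, $y\le\exp(-c/(s\sqrt\mu))$ on this last stretch.

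In both cases $H\ge c$ at the two ends of the passage, and over the passage

$$
\int y\,d\tau=O(s),\qquad\int sH\,d\tau=O(1).\tag{10}
$$

*The wait.* Case (b) has a third phase, from $Z=3/2$ until $X=s^2$. The vector field keeps $Z$ in $[3/2,Z_+)$, where $c\le u'\le C$. The wait therefore lasts at least $c/(s\sqrt\mu)$. The distance $D=Z_+-Z$ satisfies $D'\le-csD+CX$. Hence

$$
\int X\,d\tau=O(s^2),\qquad\int sD\,d\tau=O(1),\qquad D_{\rm end}\le Ce^{-c/\sqrt\mu}+Cs^2.\tag{11}
$$

For small $\mu_1$ and $s$ the orbit again returns with $\bar\rho\in J$.

In cases (a) and (b) we thus have a return map $\Pi:(t,\rho)\mapsto(\bar t,\bar\rho)$ of the annulus $(\mathbb R/\mathbb Z)\times J$ into itself.

In case (c), an orbit on the unstable manifold has $X,D\to0$ in backward time. It has $D\ge0$, because $D'>0$ wherever $D<0$ near the upper cycle. The inequality for $D'$ then gives $D=O(s^2)$ at $X=s^2$, so the orbit crosses the annulus. It ends its burst below the lowest zero of $H$, which is $-1-O(\sqrt{|\mu|})$. By (9), $y$ decays for all later time and $Z$ increases to that zero. At $\mu=0$ the orbits in $\mathcal M$ from $Z=-1$ to $Z=2$ close the heteroclinic cycle. This proves (c).

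*Step 3: derivatives, uniformly in $\mu$.* Write the right-hand side of (8) as $U=Y+W$, where $Y$ is its mean over $t$. Let $M$ be the fundamental matrix of the variational equation over one revolution, and let subscripts $0$ and $1$ mark the start and the end. We claim that

$$
\|M\|\le s^{-C_0},\qquad MU_0=U_1+O(s^{m-C_0}),\tag{12}
$$

with $C_0$ independent of $m$. The variational equation is

$$
\begin{aligned}
\delta u'&=Xf_X\,\delta u+f_Z\,\delta Z,\\
\delta Z'&=X(\kappa+X\kappa_X)\,\delta u+\big(s(Hg)_Z+X\kappa_Z\big)\delta Z .
\end{aligned}
$$

During the burst its coefficients are bounded and the duration is $O(\log(1/s))$. For small $s$ both bounds are fixed by the leading terms in (7). The growth is therefore at most a power of $1/s$ that does not depend on $m$.

During the passage put $q=\delta Z/H$. The term $sH_Zg$ cancels, leaving

$$
q'=sy(\kappa+X\kappa_X)\,\delta u+\big(sHg_Z+X\kappa_Z-sy\kappa H_Z\big)q .
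$$

The norm $s|\delta u|+|q|$ thus grows at a relative rate at most $C(sH+y)$. By (10) it grows by a bounded factor.

During the wait $(Hg)_Z\le-c$. For a large constant $L$, the norm $s|\delta u|+L|\delta Z|$ grows at a relative rate at most $CX/s$. By (11) it too grows by a bounded factor.

At the junctions of the phases these norms are within a factor $C/s$ of the Euclidean norm. This proves the first part of (12).

For the second part, note that along the orbit

$$
Y'=(DU)Y+\mathcal B,\qquad\mathcal B=(DY)W-(DW)Y,
$$

with derivatives taken in $(u,Z)$. Let bars denote means over $t$ and let $\tilde g=g-\bar g$. The $Z$ components of $Y$ and $W$ on the axis share the factor $sH$. The part of the $Z$ component of $\mathcal B$ that has no factor $X$ is therefore $s^2H^2(\bar g_Z\tilde g-\tilde g_Z\bar g)$, and

$$
|\mathcal B_u|\le Cs^m(X+sH),\qquad|\mathcal B_Z|\le Cs^m(X+s^2H^2).\tag{13}
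$$

The square on $H$ is what makes the estimate uniform. In the norm of the passage, $\mathcal B$ is at most $Cs^m(sH+y)$. In the norm of the wait it is at most $Cs^m(X+sD)$. By (10) and (11) both have integral $O(s^m)$, however long these phases last. Over the burst the integral is $O(s^m\log(1/s))$. Variation of constants, together with $W=O(s^m)$, gives the second part of (12) after enlarging $C_0$.

*Step 4: the torus.* Let $e=(0,1)^{\mathsf T}$. The derivative of $\Pi$ is determined by

$$
e\,d\bar\rho-sU_1\,d\bar t=M\,(e\,d\rho-sU_0\,dt).
$$

The first components of $U_0$ and $U_1$ are $\rho+O(s)$ and $\bar\rho+O(s)$, both bounded away from zero. So (12) gives

$$
\frac{\partial\bar t}{\partial t}=1+O(s^{m-C_0}),\qquad
\frac{\partial\bar\rho}{\partial t}=O(s^{m-C_0}),\qquad
\frac{\partial\bar t}{\partial\rho}=O(s^{-C_0-1}).
$$

Taking determinants with $U_1$ gives

$$
\frac{\partial\bar\rho}{\partial\rho}=\frac{\rho+O(s)}{\bar\rho+O(s)}\,\det M+O(s^{m-2C_0}).
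$$

Fix $m\ge2C_0+3$. By Liouville's formula, $\log\det M$ is the integral of $Xf_X+s(Hg)_Z+X\kappa_Z$, in which $f_X$, $g_Z$ and $\kappa_Z$ are $O(s)$. The burst contributes $O(s\log(1/s))$. By (9) and (10), the passage contributes $\log(H_{\rm end}/H_{\rm start})+O(s)$. The wait contributes at most $-c/\sqrt\mu+O(s)$.

In case (a) we obtain $\partial\bar\rho/\partial\rho=\mathcal E'(\rho)+o(1)$. In case (b) we obtain $|\partial\bar\rho/\partial\rho|\le Ce^{-c/\sqrt\mu}+o(1)$. In both cases $|\partial\bar\rho/\partial\rho|\le q_0$ for a fixed $q_0<1$.

In the coordinate $\rho/s^{C_0+2}$, the Jacobian of $\Pi$ differs by $O(s)$ from $\mathrm{diag}(1,\partial\bar\rho/\partial\rho)$. Therefore $\Pi$ maps graphs over the circle with Lipschitz constant at most $1$ to graphs of the same kind. It contracts their distance by the factor $q_0+O(s)$. This is the setting of the annulus principle (Ref. [12], Ch. 4): the unique invariant graph is $C^1$, is normally hyperbolic and attracts the annulus, and $\Pi$ acts on it as a circle diffeomorphism.

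The orbits of (8) through this graph form an invariant torus. Its section at $t=0$ is an attracting closed invariant curve of $F$, which gives the bursting torus of the original flow. In case (a) the graph satisfies $\rho=\rho_*+o(1)$, and the formulas in (a) follow from Step 2.

*Step 5: the interval between bursts in case (b).* Let $\bar f(Z)$ be the mean of $f(t,0,Z)$ and put $\lambda=\bar f(Z_+)$. Let $\tau_*$ be the combined duration of the passage and the wait. These phases start and end at $X=s^2$, so $\int f\,d\tau=0$ over them.

The total variation of $Z$ is bounded. Integration by parts then shows that a smooth function of $(t,Z)$ with zero mean in $t$ has $\tau$-integral $O(s)$. Since also $\int X\,d\tau=O(s)$,

$$
\lambda\tau_*=\int\big(\lambda-\bar f(Z)\big)\,d\tau+O(s).
$$

During the wait the integrand is $O(D)$, so by (11) the wait contributes $O(1/s)$. During the passage $dZ=sH(\bar g+\tilde g+\kappa y)\,d\tau$. The term in $\tilde g$ has zero mean, and the term in $y$ is controlled by (10). Hence

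$$
\lambda\tau_*=\frac1s\int_{\rm passage}\frac{\lambda-\bar f(Z)}{\bar g(Z)H(Z)}\,dZ+O(1/s).
$$

For a smooth function $\varphi$, and endpoints on either side of $-1$ that stay away from $-1$ and below $2$,

$$
\int\frac{\varphi(Z)}{H(Z)}\,dZ=\frac{\pi\varphi(-1)}{\sqrt{3\mu}}+O(1).\tag{14}
$$

To see this, substitute $v=(Z+1)\sqrt{2-Z}$, so that $H=\mu+v^2$, and expand the numerator in $v$. The constant term gives the stated value. The linear term gives a bounded difference of logarithms, and the remainder has a bounded integrand.

Now $n=\tau_*/s+O(s^{-1}\log(1/s))$, so

$$
n=\Big(1-\frac{\bar f(-1)}{\lambda}\Big)\frac{\pi}{\bar g(-1)\,s^2\sqrt{3\mu}}+O(s^{-2}).
$$

The coefficients are smooth in $\mu$ and may be evaluated at $\mu=0$ within the same error. There $Z\equiv-1$ and $Z\equiv2$ solve (8) on the axis, and the period map is $F$. Comparing transverse multipliers gives $s\bar f(-1)=-\Lambda_s$ and $s\lambda=\Lambda_u$. Comparing quadratic terms at $Z=-1$ gives $\bar g(-1)=\Gamma(-s,\xi)$.

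At $(x,z)=(0,-s)$ we have $b\,b_{zz}/2=3s^4\mu\,\Gamma^2(1+O(\mu))$. So the second factor above is $n_0+O(s^{-2})$. This proves (6), with the value of the prefactor supplied by (7).

Finally, $u$ reaches its minimum during the passage, at $Z=A+O(s)$. The same change of variable and (14), with $\varphi=\bar f/\bar g$, give $u_{\min}=-\Lambda_sn_0+O(1/s)$. ∎

Theorems 1 and 2 together prove that system (1) has stable bursting solutions. For each large $T$ they occupy an open set of parameters $(K,\Delta\omega,\epsilon)$ that reaches the point in Theorem 1.

Formula (6) shows that the ghost alone does not account for the silent phase. The intensity lost in the ghost must be regained near the upper cycle, and this takes a time of the same order $\mu^{-1/2}$. The resulting factor increases from $1$ to $2$ as $A$ goes from $-1$ to $\frac12$. For fixed $s$ the remainder stays bounded as $\mu\to0$, so there is no logarithmic correction.

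The fast rotation does leave one trace. The mean number of oscillations per burst is the rotation number of a circle diffeomorphism. It is continuous in $\mu$ and diverges as $\mu\to0$, so it takes every large value. Locked and unlocked bursting therefore alternate infinitely often on the way to the SHET bifurcation, and neither is chaotic.

Both theorems are local. Theorem 2 does not cover the edges $|A|=1$ of $\mathcal U$, or the edge $\mu=\mu_*(A)$ with $A\ge\frac12$. Nor does it exclude the chaotic bursting that Ref. [3] finds away from the cusp-pitchfork point. Theorem 1 admits the values $\alpha=2.6$, $\beta=2/3$ and $P=0.5$ used there, but it requires large $T$ and $\epsilon=O(T^{-3/2})$, and for $\beta<1$ it places the bifurcation at negative detuning. It therefore predicts a new bursting region. We have not proved that the bursts in Ref. [3], found at positive detuning with $T=800$ and $\epsilon=0.01$, come from such a point.

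In summary, the injected two-mode laser equations contain a generic cusp-pitchfork bifurcation of limit cycles at an explicit location. Near every such bifurcation there is bursting on an attracting torus. This torus persists up to the saddle-node heteroclinic bifurcation, and the burst interval there is fixed by the ghost passage time and the ratio of two transverse exponents.

---

[1] E. M. Izhikevich, Int. J. Bifurcation Chaos **10**, 1171 (2000).

[2] M. Golubitsky, K. Josić and T. J. Kaper, in *Global Analysis of Dynamical Systems* (Institute of Physics, Bristol, 2001).

[3] N. Blackbeard, S. Osborne, S. O'Brien and A. Amann, *Bursting: when a cusp and a pitchfork interact*, arXiv:1210.4484.

[4] B. Krauskopf and C. Rousseau, Nonlinearity **10**, 1115 (1997).

[5] J. Harlim and W. F. Langford, Int. J. Bifurcation Chaos **17**, 2547 (2007).

[6] F. Dumortier, R. Roussarie and C. Rousseau, Nonlinearity **7**, 1001 (1994).

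[7] K. Nechyporenko, P. Ashwin and K. Tsaneva-Atanasova, arXiv:2412.12298.

[8] V. Kirk, Phys. Lett. A **154**, 243 (1991).

[9] P. C. C. R. Pereira, D. D. Novaes and M. R. Cândido, arXiv:2208.10989.

[10] P. De Maesschalck and S. Schecter, arXiv:1511.01815.

[11] T.-H. Hsu, arXiv:1801.02590; T.-H. Hsu and G. S. K. Wolkowicz, arXiv:1811.08307.

[12] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Parts I and II (World Scientific, Singapore, 1998 and 2001), Chs. 4 and 12.

[13] S. Osborne *et al.*, *Antiphase dynamics in a multimode semiconductor laser with optical injection*, arXiv:0812.0525.

[14] A. Gavrielides, V. Kovanis, P. M. Varangis, T. Erneux and G. Lythe, arXiv:chao-dyn/9709012.

[15] For the finitely differentiable version see G. Lassalle, Topology **12**, 41 (1973).

[16] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).
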